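\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}

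\title[Homology and homotopy groups of types]{Homology and homotopy groups of types in stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homology groups $H_n(p)$ of a strong type in a stable theory with no amalgamation hypothesis. We show that either some $H_n(p)$ is as large as the monster model, or the simplices in $p$ form a simply connected profinite homotopy type whose $n$th homotopy group is, for every $n\ge 2$, the automorphism group $\Gamma_n(p)$ of Goodrick, Kim and Kolesnikov. Both cases occur, and every simply connected profinite homotopy type arises in the second. All the groups $H_n(p)$, $n\ge 1$, vanish if and only if $p$ has $n$-amalgamation over its domain for all $n$.
\end{abstract}

\maketitle

Goodrick, Kim and Kolesnikov \cite{GKK11,GKK13} attached to a strong type $p$ homology groups $H_n(p)$, built from commuting systems of elementary maps between algebraic closures of independent realizations of $p$. For stable theories they identified $H_2(p)$ with an automorphism group $\Gamma_2(p)$, and they obtained every profinite abelian group in this way. They also defined groups $\Gamma_n(p)$ for larger $n$. In \cite{GKK17} they proved that $H_n(p)\cong\Gamma_n(p)$ provided that $p$ and all its nonforking extensions have $k$-amalgamation for every $k\le n+1$. This ``Hurewicz correspondence'' is the strongest earlier result that we know of. Its hypothesis forces the lower groups to vanish, so it gives no information beyond the first failure of amalgamation. Dobrowolski, Kim and Lee \cite{DKL} observe that $H_n(p)$, $n\ge2$, is profinite in all the known examples.

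In this paper we treat all degrees and all strong types in stable theories. The simplices in $p$ form a space $X(p)$ whose homology is $H_*(p)$. Our main result (Theorem~\ref{main}) is a dichotomy. Either some $H_n(p)$ has the cardinality of the monster model, and so is not an invariant of $p$ at all; or $X(p)$ is the classifying space of a connected simplicial profinite group, and
\[
\pi_n(X(p))\cong\Gamma_n(p)\qquad\text{for every }n\ge 2 .
\]
The second case holds exactly when the nonforking extension of $p$ to the algebraic closure of one realization has $n$-amalgamation for all $n$. This is automatic for the type of a model or of an infinite Morley sequence. A version in bounded degrees (Theorem~\ref{local}) makes the theorems of \cite{GKK11,GKK17} instances of the classical Hurewicz theorem. We also get a converse to the vanishing theorem of \cite{GKK11}: if all the $H_n(p)$, $n\ge1$, are trivial, then $p$ has all amalgamation properties over its domain (Corollary~\ref{converse}).

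Section 1 contains the topology. In Section 2 we prove a formula for $H_n(p)$ in terms of Galois groups which holds in both cases of the dichotomy, and Section 3 contains the main theorem. In Section 4 we show that every connected simplicial profinite group occurs. This determines the sequences of homology groups that do not grow with the monster model; they include all sequences of finite abelian groups, and also groups that are not profinite.

Section 5 gives a totally categorical theory in which $H_3(p)$ is as large as the monster model. It follows that the isomorphism between set homology and type homology asserted in \cite[Proposition 2.12]{GKK11} fails in general. We work with set homology, as the computations in \cite{GKK11,GKK17} do, and those computations are not affected. Section 5 also shows that our equivalences do not hold degree by degree. To control degree $n$ we use homology up to degree $2n-2$; degree $n$ is not enough, and we have not determined the best bound.

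Several ideas are borrowed. The link between higher amalgamation and finite covers is due to Hrushovski \cite{Hr}, and our examples are built by the method of finite covers used in \cite{PS,EKZ}. Lemma~\ref{inflation} is a homological version of the decomposition of inflated complexes of Bj\"orner, Wachs and Welker \cite{BWW}; see also \cite{AK}. Example~\ref{sharp} was suggested by the theory of torsion and regularity of FI-modules \cite{CE}. We use the simplicial homotopy theory of \cite{GJ} without further comment.

\section{Complexes and systems of groups}

No model theory is used in this section. We write $[n]=\{0,\dots,n\}$. A \emph{$\Delta$-set} is a simplicial set without degeneracies. Homotopical terms refer to geometric realizations. Recall that forgetting the degeneracies of a simplicial set does not change its homotopy type.

\subsection{Complexes}

\begin{definition}
(1) A \emph{complex} $Y$ consists of sets $Y(s)$, for finite nonempty $s\subseteq\omega$, with functorial restriction maps $y\mapsto y|u$ from $Y(s)$ to $Y(u)$ for $u\subseteq s$. It is a $\Delta$-set in which the elements of $Y(s)$ are simplices of dimension $|s|-1$.

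(2) For a $\Delta$-set $Y$, put $Y(s)=Y_{|s|-1}$, with restrictions given by the face maps. This defines a complex $Y\om$ with a projection $Y\om\to Y$. In this way the terms below apply to $\Delta$-sets as well.

(3) A \emph{shell on $s$} is a family of simplices $y_u\in Y(u)$, for $\emptyset\ne u\subsetneq s$, compatible with restriction. If $|s|\ge 2$ and $j\in s$, a \emph{horn on $s$ with apex $j$} is such a family with $u=s\sm\{j\}$ left out. A \emph{filler} is an element of $Y(s)$ which restricts to the given family. A $\Delta$-set is \emph{Kan} if every horn has a filler.

(4) A \emph{lifting problem on $s$} for a map $r:Y\to Z$ is a shell $b$ on $s$ in $Y$ together with a filler $z$ of $r(b)$. A \emph{solution} is a filler of $b$ which is mapped to $z$. The map $r$ is a \emph{trivial fibration} if every lifting problem has a solution.
\end{definition}

\begin{fact}[{\cite[Theorems 5.3 and 5.7]{RS}}]\label{RS}
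Let $Y$ be a Kan $\Delta$-set.
\begin{enumerate}
\item If $Z\subseteq Z'$ are $\Delta$-sets, then every continuous map $|Z'|\to|Y|$ which is a map of $\Delta$-sets on $Z$ is homotopic, relative to $|Z|$, to a map of $\Delta$-sets.
\item $Y$ can be given degeneracies which make it a simplicial set.
\end{enumerate}
\end{fact}

\begin{lemma}\label{kan}
Let $Y$ be a Kan $\Delta$-set.
\begin{enumerate}
\item If $r:Y'\to Y$ is a trivial fibration, then $Y'$ is Kan and $r$ is a homotopy equivalence.
\item The projection $Y\om\to Y$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) To fill a horn in $Y'$, fill its image and then lift first the missing face and next the whole simplex. Induction on skeleta gives a section of $r$, so $r$ is onto on homotopy groups. By Fact~\ref{RS}(1), every map from a sphere to $|Y'|$ is homotopic to a shell. If its image in $Y$ is null-homotopic, then that image has a filler, again by Fact~\ref{RS}(1), and the filler lifts. So $r$ is also injective on components and on homotopy groups.

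(2) This is Segal's argument \cite{Se}. By Fact~\ref{RS}(2) it is enough to prove the statement for all simplicial sets $Y$. Both sides preserve colimits and inclusions, so by induction on skeleta it is enough to consider the standard simplex $\Delta^n$. Now $\Delta^n\om$ is the order complex of $[n]\times\omega$, ordered by $(a,i)<(b,j)$ iff $a\le b$ and $i<j$. This poset is directed, hence contractible.
\end{proof}

If $Z$ is a complex or a $\Delta$-set and $\kappa$ is an infinite cardinal, the \emph{inflation} $Z[\kappa]$ has as simplices on $s$ the pairs $(z,\mu)$, where $z\in Z(s)$ and $\mu$ is a function from the nonempty subsets of $s$ to $\kappa$. The projection $Z[\kappa]\to Z$ is a trivial fibration. The \emph{link} of a vertex $v\in Y(\{i\})$ of a complex $Y$ is the complex on $\omega\sm\{i\}$ given by
\[
(\lk v)(s)=\{y\in Y(s\cup\{i\}) : y|\{i\}=v\}.
\]
We write $A^{(\kappa)}$ for the direct sum of $\kappa$ copies of an abelian group $A$.

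\begin{lemma}\label{inflation}
Let $Y$ and $Z$ be complexes.
\begin{enumerate}
\item If every lifting problem for $r:Y\to Z$ has exactly $\kappa$ solutions, then $Y\cong Z[\kappa]$.
\item If $Y=Z[\kappa]$, then $H_n(Y)\cong H_n(Z)\oplus\bigoplus_v\widetilde H_{n-1}(\lk v)$, where $v$ ranges over the vertices of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate the solutions of each lifting problem by $\kappa$, and send $y$ to $r(y)$ together with the indices of all the faces $y|u$. This is bijective on each $Y(s)$, by induction on $|s|$.

(2) For finite $t\subseteq\omega$, let $S^t(Z)$ be the quotient of the chain complex of $Z$ by the simplices on sets that do not contain $t$, and let $h^t=H_n(S^t(Z))$. The chains of $Y$ on $s$ form the group $\Z[Z(s)]\otimes\bigotimes_{\emptyset\ne u\subseteq s}\Z[\kappa]$. The face map that omits $i$ applies the augmentation $\Z[\kappa]\to\Z$ to the factors with $i\in u$.

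In $\Z[\kappa]$, replace the standard basis $(e_\alpha)$ by $e_0$ and the elements $e_\alpha-e_0$, $\alpha\neq0$, which have augmentation zero. The chain complex of $Y$ then splits as $\bigoplus_\mu S^{t(\mu)}(Z)$. Here $\mu$ ranges over the finitely supported functions from finite nonempty subsets of $\omega$ to $\kappa$, and $t(\mu)=\bigcup\{u:\mu(u)\ne0\}$. Likewise $S^{\{i\}}(Y)=\bigoplus_\mu S^{t(\mu)\cup\{i\}}(Z)$. Each nonempty $t$ equals $t(\mu)$ for $\kappa$ functions $\mu$, so
\[
H_n(Y)\cong H_n(Z)\oplus\bigoplus_{t\ne\emptyset}(h^t)^{(\kappa)},\qquad
H_n(S^{\{i\}}(Y))\cong\bigoplus_{t\ni i}(h^t)^{(\kappa)} .
\]
Since $\kappa$ is infinite, $H_n(Y)\cong H_n(Z)\oplus\bigoplus_iH_n(S^{\{i\}}(Y))$. Finally, $S^{\{i\}}(Y)$ is, up to signs and a shift by one, the sum of the augmented chain complexes of the links of the vertices in $Y(\{i\})$.
\end{proof}

\subsection{Systems of groups}

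A \emph{system of groups} is a complex or a $\Delta$-set $G$ in which the sets are groups and the restrictions are homomorphisms. We put $G(\emptyset)=1$.

\begin{definition}
Let $G$ be a system of groups.

(1) Let $PG(s)=\prod_{\emptyset\ne u\subseteq s}G(u)$, with restrictions that forget coordinates. The group $G(s)$ acts freely on $PG(s)$ by $(g\cdot x)_u=(g|u)\,x_u$. Let $CG(s)$ be the set of orbits. Each orbit has a unique representative with $x_s=1$.

(2) Let $N_k(G)$ be the group of elements of $G([k])$ that are trivial on all proper faces. Let $D_k(G)\le N_k(G)$ consist of the restrictions $g|[k]$ of those $g\in G([k+1])$ that are trivial on $[k+1]\sm\{i\}$ for all $i\le k$.
\end{definition}

For a simplicial group $K$, Moore's theorem gives $\pi_k(K)=N_k(K)/D_k(K)$. We denote the classifying space of $K$ by $\ov WK$, so that $\pi_{k+1}(\ov WK)=\pi_k(K)$.

\begin{lemma}\label{lift}
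Let $\epsilon:K\to G$ be a homomorphism of systems of groups. If all lifting problems for $\epsilon$ on sets of size at most $m$ have solutions, then so do all lifting problems for $CK\to CG$ on sets of size at most $m+1$.
\end{lemma}

\begin{proof}
Let $b$ be a shell on $s$ in $CK$, and let $x\in PG(s)$, with $x_s=1$, represent a filler of its image. By induction on $|u|$ we choose $y_u\in K(u)$ for $\emptyset\neq u\subsetneq s$, so that $\epsilon(y_u)=x_u$ and $y|u=(y_w)_{w\subseteq u}$ represents $b_u$.

Let $z$ be any representative of $b_u$. For nonempty $v\subsetneq u$ there is a unique $k_v\in K(v)$ with $k_v\cdot(z|v)=y|v$, and there is a unique $g\in G(u)$ with $g\cdot\epsilon(z)=x|u$. By uniqueness, the $k_v$ form a shell and $g$ fills its image. Take a solution $k$ of this lifting problem and put $y_u=kz_u$. At the end, put $y_s=1$.
\end{proof}

\begin{proposition}\label{rigid}
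Let $G$ be a Kan $\Delta$-set of profinite groups and continuous homomorphisms. There is a simplicial profinite group $K$, each term of which embeds in a countable product of terms of $G$, such that
\[
(CG)\om[\kappa]\simeq\ov WK\qquad\text{and}\qquad\pi_k(K)\cong N_k(G)/D_k(G)\ \text{ for all }k .
\]
If $G$ is a simplicial group, we can take $K=G$.
\end{proposition}

\begin{proof}
First let $K$ be any simplicial group. Then $PK$ is a simplicial set: for monotone $\phi:[m]\to[n]$, let $(\phi^*x)_u$ be the pullback of $x_{\phi(u)}$ along $\phi:u\to\phi(u)$. Every shell in $PK$ has a filler, so $PK$ is a contractible Kan complex, and $K$ acts freely on it. Hence $CK$ is Kan and $CK\simeq\ov WK$.

If $G$ is simplicial, put $K=G$. Otherwise, write $U$ for the functor that forgets degeneracies, and let $K_n$ be the profinite group of maps of $\Delta$-sets $U\Delta^n\to G$. Evaluation at the identity of $[n]$ is a homomorphism $\epsilon:UK\to G$. A lifting problem for $\epsilon$ on $[n]$ is a map to $G$ from the union $Z$ of $U\partial\Delta^n$ and the identity simplex, and a solution is an extension to $U\Delta^n$. Both $|Z|$ and $|U\Delta^n|$ are contractible, so the first is a retract of the second, and Fact~\ref{RS}(1) gives the extension. Thus $\epsilon$ is a trivial fibration. It follows that $\epsilon$ maps $N_k(K)$ onto $N_k(G)$, and that $z\in N_k(K)$ is in $D_k(K)$ exactly when $\epsilon(z)\in D_k(G)$. This identifies $\pi_k(K)$.

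By Lemma~\ref{lift}, $CK\to CG$ is a trivial fibration. So $CG$ is Kan, since a horn in it can be lifted to $CK$ and filled there. Lemma~\ref{kan} now gives
\[
(CG)\om[\kappa]=(CG)[\kappa]\om\simeq(CG)[\kappa]\simeq CG\simeq CK\simeq\ov WK.\qedhere
\]
\end{proof}

\section{Homology groups of a type and of its nonforking extensions}

From now on $T=T^{eq}$ is stable, $B=\acl(B)$, and $p\in S(B)$ is a nonalgebraic type, possibly in infinitely many variables. (For an algebraic type all the groups below are trivial in positive degrees.) Let $\lambda$ be an infinite cardinal bounding $|T|$, $|B|$ and the number of variables. The monster model $\C$ is saturated of cardinality $\kappa=\kappa^\lambda>2^\lambda$, and \emph{small} means of cardinality less than $\kappa$.

\subsection{Definitions}

Following \cite{GKK11,GKK17}, a \emph{simplex in $p$ on $s$} is a functor $f$ from the subsets of $s$ to subsets of $\C$ and elementary maps $f^u_v:f(u)\to f(v)$ over $B$, such that:
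\begin{enumerate}
\item $f(\emptyset)=B$, and each $f(\{i\})$ is $\acl(Bb)$ for some $b\models p$;
\item for nonempty $u\subseteq s$, the images in $f(u)$ of the sets $f(\{i\})$, $i\in u$, are independent over $B$, and $f(u)$ is the algebraic closure of their union.
\end{enumerate}
These simplices form a complex $X(p)$, and by definition $H_n(p)=H_n(X(p))$. We put $\pi_n(p)=\pi_n(X(p))$.

Fix a Morley sequence $\langle a_i:i<\omega\rangle$ in $p$. Let $a_s=\{a_i:i\in s\}$ and $\ov a_s=\acl(Ba_s)$, and let $p_m$ be the nonforking extension of $p$ to $\ov a_{\{0,\dots,m-1\}}$. Thus $p_0=p$. The profinite groups
\[
G(s)=\Aut(\ov a_s/Ba_s)
\]
of elementary permutations form the \emph{Galois system} of $p$. Its restriction maps are onto, by stationarity. For $|t|=m$, the Galois system of $p_m$ is isomorphic to
\[
G^t(s)=\ker\big(G(t\cup s)\to G(t)\big),\qquad s\subseteq\omega\sm t .
\]
We put $C(p)=CG$. This complex has at most $2^\lambda$ simplices and does not depend on $\C$.

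By Ramsey's theorem and compactness, we may take the Morley sequence to be indiscernible in an expansion by Skolem functions and constants for $B$. Evaluating terms then gives, for each order-preserving bijection $s\to s'$, an elementary bijection $\ov a_s\to\ov a_{s'}$, and these maps are compatible with composition and restriction. So the Galois system comes from a $\Delta$-set of profinite groups, which we also call $G$.

\begin{definition}
(1) The type $p$ has \emph{$n$-amalgamation} if every shell in $X(p)$ on a set of size $n$ has a filler. It has \emph{$n$-uniqueness} if the same holds for shells in $G$. The prefix ``$(\le n)$'' means ``for every $k\le n$''.

(2) For $|w|\ge2$ and $j\notin w$, let
\[
\Lambda_j=\bigcup_{i\in w}\ov a_{w\cup\{j\}\sm\{i\}},\qquad
\widetilde a_w=\ov a_w\cap\dcl(\Lambda_j),\qquad
\partial a_w=\bigcup_{i\in w}\ov a_{w\sm\{i\}} .
\]
By stationarity, $\widetilde a_w$ does not depend on $j$. For $n\ge2$, let $\Gamma_n(p)=\Aut(\widetilde a_w/\partial a_w)$, where $w=[n-1]$.
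\end{definition}

Up to isomorphism, the simplices with the same boundary as a given simplex are obtained by twisting its last transition maps by a shell in $G$. The twist is isomorphic to the original over the boundary exactly when that shell has a filler. So the properties in (1) are the ones called $n$-amalgamation and $n$-uniqueness \emph{over $B$} in \cite{GKK17}. \textbf{In this paper they always refer to the domain of the type only.} Every type has $(\le2)$-uniqueness, by stationarity.

\begin{remark}\label{base}
Let $t$ and $J$ be disjoint, with $|t|=m$ and $|J|=n$. Then $p_m$ has $n$-uniqueness if and only if every compatible family $y_i\in G(t\cup J\sm\{i\})$, $i\in J$, consists of the restrictions of one element of $G(t\cup J)$. Indeed, $G(t\cup J)\to G(t)$ is onto, so the family can be multiplied by such restrictions to make it trivial on $t$.
\end{remark}

\subsection{A formula for the homology groups}

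\begin{theorem}\label{split}
We have $X(p)\cong C(p)[\kappa]$, and for all $n\ge1$,
\[
H_n(p)\cong H_n(C(p))\oplus\widetilde H_{n-1}(p_1)^{(\kappa)} .
\]
So if $\widetilde H_{n-1}(p_1)=0$, then $H_n(p)\cong H_n(C(p))$ is small, and otherwise $|H_n(p)|=\kappa$.
\end{theorem}

\begin{proof}
Let either $t=\emptyset$ and $Y=X(p)$, or $t=\{i\}$ and $Y=\lk v$ for a vertex $v$ of $X(p)$ on $\{i\}$. We show that $Y\cong(CG^t)[\kappa]$. This proves the first statement. Applied also to $p_1$, it shows that each of the $\kappa$ links is isomorphic to $X(p_1)$, so the formula follows from Lemma~\ref{inflation}(2).

For each vertex $y$ of $X(p)$ on $\{j\}$, fix $b_y\models p$ with $y(\{j\})=\acl(Bb_y)$. Fix an elementary bijection $\theta_*:\ov a_t\to v(t)$ over $B$, or let $\theta_*$ be the identity of $B$ if $t=\emptyset$. A \emph{frame} of $f\in Y(s)$ is an elementary bijection $\theta:\ov a_{t\cup s}\to f(t\cup s)$ which extends $f^t_{t\cup s}\circ\theta_*$ and sends $a_j$ to $f^{\{j\}}_{t\cup s}(b_{f|\{j\}})$ for each $j\in s$. Frames exist by stationarity, $G^t(s)$ acts simply transitively on them, and a frame of $f$ restricts to a frame of each face of $f$.

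Given a choice of a frame $\theta_f$ for every $f$, let $r(f)\in CG^t(s)$ be the orbit of
\[
\big(\theta_f^{-1}\circ f^{t\cup u}_{t\cup s}\circ\theta_{f|u}\big)_{\emptyset\ne u\subseteq s}.
\]
Replacing the left-hand factor by the inverse of another frame does not change the orbit. Hence $r:Y\to CG^t$ commutes with restriction. By Lemma~\ref{inflation}(1), it remains to choose the frames, by induction on $|s|$, so that every lifting problem has $\kappa$ solutions. There are never more, since $\kappa^\lambda=\kappa$. For $|s|=1$ any choice works, because $|Y(s)|=\kappa$ and $CG^t(s)$ is a point.

Let $|s|\ge2$, and let $b$ be a shell on $s$ in $Y$, whose faces $b_u$ already have frames $\theta_u$. Let $x\in PG^t(s)$, with $x_s=1$, represent a filler of $r(b)$. For $\alpha\in\Aut(\C/B)$, extend $b$ by
\[
f(t\cup s)=\alpha(\ov a_{t\cup s}),\qquad
f^{t\cup u}_{t\cup s}=\alpha\circ x_u\circ\theta_u^{-1}\quad(\emptyset\ne u\subsetneq s).
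\]
For $u\subseteq w\subsetneq s$, the condition that $x$ fills $r(b)$ reads $x_u=x_w\circ\theta_w^{-1}\circ b^{t\cup u}_{t\cup w}\circ\theta_u$. So these maps commute with those of $b$. If $t\ne\emptyset$ we must also define the face opposite to $v$. Put $f(s)=\alpha(\ov a_s)$, mapped to $f(t\cup s)$ by inclusion; the maps from the sets $f(u)$, $u\subsetneq s$, factor through it.

Now $f$ is a filler of $b$, the restriction of $\alpha$ is a frame of $f$, and with this frame $r(f)$ is the orbit of $x$. There are $\kappa$ distinct sets $\alpha(\ov a_{t\cup s})$ and at most $2^\lambda$ choices of $x$. So we can reserve $\kappa$ of these sets for each $x$, and frame one filler for each set in the way just described. The remaining fillers of $b$ are framed arbitrarily.
\end{proof}

The next lemma is well known (see \cite{Hr} and \cite[Corollary 3.7]{GKK11}), but we need it over a fixed base.

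\begin{lemma}\label{easy}
\begin{enumerate}
\item If $p$ has $(\le n)$-uniqueness, then it has $(\le n+1)$-amalgamation.
\item If $p$ has $(\le n+2)$-amalgamation, then $\widetilde H_k(p)=0$ for $k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lift} to $G\to1$ and use $X(p)\cong C(p)[\kappa]$. For (2), take a finite subcomplex of dimension at most $n$ and a number $j$ that does not occur in it. Filling one shell at a time extends its inclusion to the cone with vertex on $\{j\}$.
\end{proof}

In particular $\widetilde H_0$ and $H_1$ always vanish. Iterating Theorem~\ref{split} therefore expresses all the homology groups through the Galois groups:
\[
H_n(p)\cong H_n(C(p))\oplus\bigoplus_{m=1}^{n-2}H_{n-m}(C(p_m))^{(\kappa)}\qquad(n\ge2).
\]

\begin{lemma}\label{gamma}
Let $|w|=n\ge2$ and $j\notin w$.
\begin{enumerate}
\item An element $z\in G(w)$ extends to an element of $G(w\cup\{j\})$ fixing $\Lambda_j$ pointwise if and only if $z$ fixes $\widetilde a_w$ pointwise.
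\item $\Gamma_n(p)\cong N_{n-1}(G)/D_{n-1}(G)$. Also $N_0(G)=D_0(G)$.
\item If $\Gamma_n(p)$ is trivial and $p_1$ has $n$-uniqueness, then $p$ has $(n+1)$-uniqueness.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is clear. Suppose $z$ fixes $\widetilde a_w$, and let $c$ be a finite tuple from $\ov a_w$. Since $Ba_w\subseteq\Lambda_j$, the conjugates of $c$ over $\Lambda_j$ form a finite set of tuples from $\ov a_w$. Its code lies in $\widetilde a_w$ and is therefore fixed by $z$. So $z(c)\equiv_{\Lambda_j}c$, and the union of $z$ with the identity of $\Lambda_j$ is elementary.

(2) Take $w=[n-1]$, so that $N_{n-1}(G)=\Aut(\ov a_w/\partial a_w)$. This group preserves $\widetilde a_w$, because its elements extend to $G([n])$, which preserves $\Lambda_n$. Restriction maps it onto $\Gamma_n(p)$, with kernel $D_{n-1}(G)$ by (1). The last statement is $2$-uniqueness.

(3) Consider a shell in $G$ on $[n]$. By Remark~\ref{base}, we may assume that it is trivial on all the faces containing $n$. Its face on $[n-1]$ then lies in $N_{n-1}(G)=D_{n-1}(G)$, so the shell has a filler.
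\end{proof}

\section{Computing $\pi_n(p)$ (the Hurewicz correspondence in all degrees)}

By a \emph{simply connected profinite homotopy type} we mean the homotopy type of $\ov WK$, where $K$ is a connected simplicial profinite group whose topology has been forgotten. The main result of the paper is the following.

\begin{theorem}\label{main}
For a strong type $p$ in a stable theory, the following are equivalent.
\begin{enumerate}
\item No group $H_n(p)$ has the cardinality of the monster model.
\item The type $p_1$ has $n$-amalgamation for all $n$.
\item $X(p)\simeq\ov WK$ for a small connected simplicial profinite group $K$.
\end{enumerate}
If these conditions hold, then $\pi_n(p)\cong\Gamma_n(p)$ for all $n\ge2$. More precisely, if $H_k(p)$ is small for all $k\le2n-2$, then $\pi_k(p)\cong\Gamma_k(p)$ for $2\le k\le n$.
\end{theorem}

It rests on a statement in bounded degrees.

\begin{theorem}\label{local}
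Let $n\ge2$. Suppose that $p_1$ has $(\le n)$-uniqueness and $p_2$ has $n$-uniqueness. Then $X(p)$ is simply connected, and $\pi_k(p)\cong\Gamma_k(p)$ for $2\le k\le n$.
\end{theorem}

For $n=2$ the hypothesis is vacuous. So $X(p)$ is always simply connected, and we recover $H_2(p)\cong\Gamma_2(p)$ \cite[Theorem 4.1]{GKK11}. The hypothesis of \cite[Theorem 2.1]{GKK17} says that all nonforking extensions of $p$, including $p$ itself, have $(\le n)$-uniqueness \cite[Fact 1.6]{GKK17}. Then $\Gamma_k(p)$ is trivial for $k<n$, and the classical Hurewicz theorem gives their conclusion $H_n(p)\cong\Gamma_n(p)$. Theorem~\ref{local} itself assumes nothing about uniqueness over $B$, so any number of the groups $\Gamma_k(p)$ may be nontrivial.

\begin{corollary}\label{converse}
Let $n\ge1$. If $H_k(p)=0$ for $1\le k\le2n-2$, then $p$ has $(\le n+1)$-uniqueness and $(\le n+2)$-amalgamation. Hence $H_k(p)=0$ for all $k\ge1$ if and only if $p$ has $k$-amalgamation for all $k$.
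\end{corollary}

\subsection{Proof of Theorem~\ref{local}}

Let $G'$ be the $n$-coskeleton of the $\Delta$-set $G$. That is, $G'(s)$ is the profinite group of compatible families $(y_u)$, where $y_u\in G(u)$ and $u$ ranges over the nonempty subsets of $s$ of size at most $n+1$. Thus $G'(s)=G(s)$ when $|s|\le n+1$.

\begin{claim}
$G'$ is Kan.
\end{claim}

\begin{proof}
Consider a horn on $s$ with apex $j$. If $|s|\le n+1$, it has a filler by Remark~\ref{base} with $t=\{j\}$. If $|s|\ge n+3$, it already contains all the faces of size at most $n+1$, so it has a filler.

Let $|s|=n+2$, and denote the given faces by $y_i\in G(s\sm\{i\})$, $i\ne j$. We must find $y_j\in G(s\sm\{j\})$ compatible with them. Pick $l\in s\sm\{j\}$ and put $w=s\sm\{j,l\}$. Since $p_2$ has $n$-uniqueness, Remark~\ref{base} with $t=\{j,l\}$ gives $g\in G(s)$ which restricts to $y_i$ for all $i\in w$. After multiplying the horn by the restrictions of $g^{-1}$, we may assume that $y_i=1$ for $i\in w$.

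Then $y_l\in G(w\cup\{j\})$ fixes $\Lambda_j$ pointwise, so $y_l|w$ fixes $\widetilde a_w$. By Lemma~\ref{gamma}(1) with $l$ in place of $j$, the element $y_l|w$ extends to some $y_j\in G(w\cup\{l\})$ fixing $\Lambda_l$. This $y_j$ is as required.
\end{proof}

Using representatives with $x_s=1$, we see that $CG(s)$ and its restriction maps involve only the groups $G(u)$ with $u\subsetneq s$. So $CG$ and $CG'$ have the same $(n+1)$-skeleton. By Theorem~\ref{split}, the same is true of $X(p)$ and $(CG')\om[\kappa]$. Proposition~\ref{rigid} shows that $X(p)$ is connected, and that for $1\le k\le n$,
\[
\pi_k(p)\cong N_{k-1}(G')/D_{k-1}(G')=N_{k-1}(G)/D_{k-1}(G).
\]
Lemma~\ref{gamma}(2) completes the proof. \qed

\subsection{Proof of Corollary~\ref{converse} and Theorem~\ref{main}}

\begin{proof}[Proof of Corollary~\ref{converse}]
By Lemma~\ref{easy}, it is enough to prove the statement about uniqueness. We use induction on $n$, for all types at once. The case $n=1$ is stationarity, so let $n\ge2$.

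Theorem~\ref{split}, applied twice, gives $\widetilde H_k(p_1)=0$ for $k\le2n-3$ and $\widetilde H_k(p_2)=0$ for $k\le2n-4$. By induction, $p$, $p_1$ and $p_2$ all have $(\le n)$-uniqueness. So $\Gamma_n(p)\cong\pi_n(p)$ by Theorem~\ref{local}. The space $X(p)$ is simply connected, and $\widetilde H_k(p)=0$ for $k\le n$, so $\pi_n(p)$ is trivial by the Hurewicz theorem. Lemma~\ref{gamma}(3) now gives $(n+1)$-uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{split}, (1) holds if and only if $\widetilde H_k(p_1)=0$ for all $k$. By Corollary~\ref{converse} this is equivalent to (2), and it implies that $p_1$ has $n$-uniqueness for all $n$. In that case $G$ is Kan by Remark~\ref{base}, and Theorem~\ref{split} and Proposition~\ref{rigid} give $X(p)\simeq\ov WK$. The terms of $K$ have size at most $2^\lambda$, and $K$ is connected since $N_0(G)=D_0(G)$. So (1) implies (3), and the converse is clear.

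Finally, suppose that $H_k(p)$ is small for $k\le2n-2$. By Theorem~\ref{split}, both $\widetilde H_k(p_1)$ and $\widetilde H_k(p_2)$ vanish for $k\le2n-4$. By Corollary~\ref{converse}, $p_1$ and $p_2$ have $(\le n)$-uniqueness, so Theorem~\ref{local} applies.
\end{proof}

The usual coheir argument for amalgamation over models \cite{dPKM,Hr} shows that every stable theory has many types to which the conclusion applies.

\begin{proposition}
If $p$ is the type of a model containing $B$, or of an infinite Morley sequence over $B$, then the conditions of Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
In both cases the global nonforking extension of $p$ is finitely satisfiable in $a_0$. In the second case this is because the blocks of any fixed length in $a_0$ form a Morley sequence, whose average type is the nonforking extension of their type.

Let $0\in t$, let $w$ be disjoint from $t$ with $|w|=n\ge2$, and let $j\notin t\cup w$. Suppose that $c\in\ov a_{t\cup w}$ is definable from tuples $d_i\in\ov a_{t\cup w\cup\{j\}\sm\{i\}}$, $i\in w$. Choose formulas $\psi_i(y_i,x)$ over $\ov a_{t\cup w\sm\{i\}}$ which hold of $(d_i,a_j)$ and have finitely many solutions $y_i$ for each value of $x$. Then $a_j$ satisfies a formula over $\ov a_{t\cup w}$ which says that $c$ is defined, by the same formula as before, from some solutions $y_i$ of the $\psi_i(y_i,x)$. Some tuple from $a_0$ satisfies this formula too. So $c$ is definable over $\bigcup_{i\in w}\ov a_{t\cup w\sm\{i\}}$.

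Thus $\Gamma_n(p_m)$ is trivial for all $n\ge2$ and $m\ge1$. By Lemma~\ref{gamma}(3) and induction on $n$, each $p_m$ with $m\ge1$ has $n$-uniqueness for all $n$. Now use Lemma~\ref{easy}(1).
\end{proof}

\section{Every simply connected profinite homotopy type occurs as $X(p)$}

As in \cite[Section 5]{GKK11}, the theories in this section are many-sorted. ``Totally categorical'' means that a model is determined by the cardinality of one infinite sort.

\begin{theorem}\label{realize}
For every connected simplicial profinite group $K$, there is a strong type $p$ in a totally categorical stable theory such that $X(p)\simeq\ov WK$ and $\Gamma_n(p)\cong\pi_{n-1}(K)$ for all $n\ge2$.
\end{theorem}

Together with Theorem~\ref{main}, this shows that the sequences $\langle H_n(p):n\ge2\rangle$ which consist of small groups are \emph{exactly} the homology sequences of simply connected profinite homotopy types. The degree $2$ part of this statement is the classification in \cite[Section 5]{GKK11}.

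\begin{definition}
A contravariant functor $F$ from finite sets and injections to profinite groups is \emph{admissible} if $F(\emptyset)=1$ and, for all finite $s$ and $t$, the map $F(s\cup t)\to F(s)\times_{F(s\cap t)}F(t)$ is onto.
\end{definition}

It is enough to check this when $|s\sm t|=|t\sm s|=1$, since the general case follows by filling a rectangular grid one square at a time. Taking $s$ and $t$ disjoint shows that all the restriction maps of $F$ are onto.

\begin{proposition}\label{build}
If $F$ is admissible, then there is a strong type in a totally categorical stable theory whose Galois system is isomorphic to $\langle F(s):s\subseteq\omega\rangle$.
\end{proposition}

\begin{proof}
Let $I=\omega$. Let $F(I)$ be the inverse limit of the groups $F(s)$, and let $L_s$ be the kernel of the surjection $F(I)\to F(s)$. We define a structure $M$. One sort is $I$. For each $k$ and each open normal subgroup $V$ of $F([k])$, there is a sort of pairs $(e,xV)$, where $e:[k]\to I$ is injective and $x\in F([k])$. The group $H=F(I)\rtimes\Sym(I)$ acts on $I$ through $\Sym(I)$, and on the other sorts by
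\[
\sigma(e,xV)=(\sigma e,xV),\qquad g(e,xV)=(e,e^*(g)\,xV)
\]
for $\sigma\in\Sym(I)$ and $g\in F(I)$. It has finitely many orbits on each finite product of sorts. Name every orbit by a relation, and let $T$ be the theory of $M^{eq}$. Every type of a finite tuple is then isolated, and its realizations in $M^{eq}$ form one $H$-orbit.

Let $A_s$ consist of $s$ and the pairs $(e,xV)$ such that $e$ has image in $s$. Then $A_s\subseteq\acl(s)$, and $A_s$ is fixed pointwise by $\Sym(I\sm s)$. So $I$ is a strongly minimal indiscernible set, and every model is algebraic over it. Hence $T$ is stable. Any bijection between the sorts $I$ of two models is elementary and extends to an isomorphism, so $T$ is totally categorical.

The pointwise stabilizer of $s$ in $H$ is $F(I)\rtimes\Sym(I\sm s)$. It acts on $A_s$ through a faithful action of $F(s)$, with kernel $L_s\rtimes\Sym(I\sm s)$.

\begin{claim}
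The group $L_s\rtimes\Sym(I\sm s)$ fixes every $c\in\acl^{eq}(s)$.
\end{claim}

\begin{proof}
The group $\Sym(I\sm s)$ has no proper subgroup of finite index, so it fixes $c$. Also $c\in\dcl(A_t)$ for some finite $t\supseteq s$, so $L_t$ fixes $c$. Conjugating by $\Sym(I\sm s)$, we see that $L_{t'}$ fixes $c$ for some $t'$ with $t\cap t'=s$. Given $g\in L_s$, admissibility yields $h\in F(I)$ with $h|t=g|t$ and $h|t'=1$. Then $g=(gh^{-1})h\in L_tL_{t'}$.
\end{proof}

We obtain continuous injective homomorphisms $F(s)\to\Aut(\acl^{eq}(s)/s)$ which commute with restriction. Their images are dense, because types are orbits, and so by compactness they are isomorphisms. In particular $\acl^{eq}(\emptyset)=\dcl^{eq}(\emptyset)$. The type $p$ of an element of $I$ is therefore a strong type, and $\langle 0,1,2,\dots\rangle$ is a Morley sequence in it with the required Galois system.
\end{proof}

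\begin{proof}[Proof of Theorem~\ref{realize}]
Let $\sd(s)$ be the nerve of the poset of nonempty subsets of $s$, and let $F(s)$ be the profinite group of simplicial maps $\sd(s)\to K$. The components of $\sd(s)\cup\sd(t)$ are contractible, and $K$ is a connected Kan complex. So every map from this union to $K$ is null-homotopic and extends to $\sd(s\cup t)$. Thus $F$ is admissible. Let $p$ be the type given by Proposition~\ref{build}.

The groups $F([n])$ form Kan's simplicial group $\Ex K$, and the natural homomorphism $K\to\Ex K$ is a weak equivalence. By Theorem~\ref{split} and Proposition~\ref{rigid}, $X(p)\simeq\ov W(\Ex K)\simeq\ov WK$. By Lemma~\ref{gamma}(2), $\Gamma_n(p)\cong\pi_{n-1}(\Ex K)\cong\pi_{n-1}(K)$.
\end{proof}

\begin{corollary}
Among the types that satisfy the conditions of Theorem~\ref{main}:
\begin{enumerate}
\item every sequence of profinite abelian groups occurs as $\langle\Gamma_n(p):n\ge2\rangle$;
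\item every sequence of finite abelian groups occurs as $\langle H_n(p):n\ge2\rangle$;
\item $H_4(p)$ need not be isomorphic to a profinite group.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take the simplicial abelian group associated with a chain complex with zero differentials.

(2) Let $Y$ be a wedge of Moore spaces with the prescribed homology. It is simply connected, its homotopy groups are finite, and it has a reduced simplicial model with finitely many simplices in each dimension. For such a model, Quillen \cite{Q} proved that the levelwise pro-$\ell$ completion $K_\ell$ of Kan's loop group has homotopy groups $\pi_{*+1}(Y)\otimes\Z_\ell$. So the map from the loop group to $K=\prod_\ell K_\ell$ is a weak equivalence, and $\ov WK\simeq Y$.

(3) Let $A$ be the group of $3$-adic integers, and take $X(p)\simeq K(A,2)$. Since $2$ is invertible in $A$, the group $H_4(p)$ is the symmetric square of $A$ over $\Z$ \cite{EM}. The split surjection $A\otimes_\Z A\to A$ given by multiplication is bijective modulo $3$, so its kernel is divisible. For transcendental $x$, the element $x\otimes x-1\otimes x^2$ of this kernel is nonzero in the symmetric square. But a profinite group has no nonzero divisible subgroup.
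\end{proof}

\section{Examples without amalgamation over a point}

The first example shows that the other side of the dichotomy occurs, already in degree $3$.

\begin{example}\label{large}
Let $A\ne0$ be a profinite abelian group, and put
\[
F(s)=\prod_{i\in s}\big(A^{s\sm\{i\}}/\text{constant functions}\big).
\]
For finite $A$, one may picture an infinite set $I$ carrying, for each $a\in I$, a connected groupoid on $I\sm\{a\}$ with vertex group $A$. Two functions that agree up to a constant on the intersection of their domains can be glued after adding a constant, so $F$ is admissible. Let $p$ be the type given by Proposition~\ref{build}. Since $F(s)=0$ for $|s|\le2$, it has $(\le3)$-uniqueness, and $H_2(p)=0$.

The Galois system of $p_1$ is $s\mapsto F(\{0\}\cup s)$, and its group $N_1$ is $F([2])\cong A^3$. If an element of $F([3])$ is trivial on $\{0,1,3\}$ and on $\{0,2,3\}$, then its component with $i=0$ is constant. Its components with $i=1,2$ can have arbitrary restrictions to $[2]$. So $H_2(p_1)\cong\Gamma_2(p_1)\cong A$, and by Theorem~\ref{split}, $A^{(\kappa)}$ is a direct summand of $H_3(p)\cong\pi_3(p)$. The group $\Gamma_3(p)$, on the other hand, is small.

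Over a two-element set $t$, we can normalize the $i$th component to vanish at a fixed point of $t\sm\{i\}$. Compatible families of normalized functions always glue, so $p_2$ has $n$-uniqueness for all $n$. Hence the hypothesis on $p_1$ in Theorem~\ref{local} cannot be dropped.
\end{example}

\begin{remark}
In \cite[Section 2]{GKK11}, type homology is defined from $*$-types in a fixed set $\mathcal V$ of variables, and the monster model has cardinality greater than $2^{|\mathcal V|}$. In Example~\ref{large} with $A=\Z/2$, the third type homology group has at most $2^{|\mathcal V|}$ elements, whereas $|H_3(p)|=\kappa$. So Proposition 2.12 of that paper, and the independence of the monster model deduced from it in Remark 2.15 there, need an additional hypothesis. The step that fails is injectivity: a cycle of set-simplices need not be a boundary when the corresponding cycle of types is one. Theorem~\ref{split} says exactly when $H_n(p)$ is as large as the monster model.
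\end{remark}

The second example shows that $2n-2$ cannot be replaced by $n$ in Theorem~\ref{main} or in Corollary~\ref{converse}, and that the hypothesis on $p_2$ in Theorem~\ref{local} is needed.

\begin{example}\label{sharp}
For a functor $F$ with abelian values and disjoint finite sets $t$ and $J$, consider the cochain complex whose term in degree $q$ is
\[
\bigoplus_{u\subseteq J,\ |u|=|J|-q}F(t\cup u),
\]
and whose differential is the alternating sum of the restrictions that omit one element of $u$. Denote its cohomology by $h^q(F;t,J)$. Call $F$ \emph{cofree} if it is a product of functors of the following form: a fixed group on the sets that contain a fixed set $v$, and zero on the others. For such a factor the complex is zero, or is the augmented chain complex of a simplex, or is concentrated in degree $0$. So $h^q$ vanishes on cofree functors for $q\ge1$.

The functor $PF$ is cofree and $CF=PF/F$, so $h^q(CF)\cong h^{q+1}(F)$ for $q\ge1$. Thus, if $F$ is the Galois system of $p$ and $F(t)=0$, then $p_{|t|}$ has $|J|$-uniqueness iff $h^1(F;t,J)=0$, and it has $|J|$-amalgamation iff $h^2(F;t,J)=0$.

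Let $m\in\{3,4\}$. Let $A(s)$ be the space of alternating functions from $s^m$ to $\mathbb F_7$; this is a cofree functor. Define a subfunctor $R$ as follows. If $|s|\le m$, then $R(s)=A(s)$. If $|s|=m+1$, then $R(s)$ is spanned by the function which sends distinct $i_1,\dots,i_m$ to the sign of $(i_0,i_1,\dots,i_m)$, where $i_0$ is the remaining element of $s$. For larger $s$, put $R(s)=0$. Let $F=C(A/R)$. Then $F(s)=0$ for $|s|\le m+1$, and
\[
h^q(F;t,J)\cong h^{q+2}(R;t,J)\qquad(q\ge1).
\]
In particular $h^1(F;t,J)=0$ when $|J|=2$, so $F$ is admissible. Let $p$ be the corresponding type.

Suppose that $t\subseteq\{0\}$ and $0\notin J$, and put $j=m-|t|$. If $|J|<j+q+2$, then $h^q(F;t,J)=0$. If $|J|=j+q+2$, then $h^q(F;t,J)$ is the cokernel of the linear map which sends each $(j+1)$-element subset of $J$ to the sum of its $j$-element subsets; the signs in $R$ cancel those in the differential. For $|J|=2j$ this cokernel is nonzero, by counting dimensions. For $|J|=2j+1$ it is zero. Indeed, after taking complements the map is the adjacency matrix of the Kneser graph $K(2j+1,j)$. Its eigenvalues lie among $\pm1,\dots,\pm(j+1)$ \cite[Theorem 9.4.3]{GR}, and these are nonzero modulo $7$.

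\smallskip
\emph{The case $m=3$.} The computation shows that $p_1$ has $(\le5)$-uniqueness, and that $p$ has $(\le7)$-amalgamation but not $6$-uniqueness. So $\Gamma_5(p)\ne0$ by Lemma~\ref{gamma}(3). But $H_k(p)=0$ for $1\le k\le5$ by Lemma~\ref{easy}(2), and hence $\pi_5(p)=0$.

\smallskip
\emph{The case $m=4$.} Now $p$ and $p_1$ have $(\le7)$-amalgamation, and $p$ does not have $8$-amalgamation. We show that nevertheless $H_k(p)=0$ for $1\le k\le6$. By Lemma~\ref{easy}(2) and Theorem~\ref{split}, it is enough to show that $H_6(C(p))=0$.

The zero simplices of $C(p)=CF$ form a contractible subcomplex which contains the $5$-skeleton. So $H_6(C(p))$ is generated by symbols $[x]_v$, where $|v|=7$ and $x=(x_u)\in\prod_{u\subset v,\,|u|=6}F(u)$, with $[0]_v=0$. Each set $w=\{w_0<\dots<w_7\}$ gives the relations
\[
\sum_{i=0}^7(-1)^i\big[x|v_i-g_i\big]_{v_i}=0,\qquad v_i=w\sm\{w_i\},
\]
for $x\in\prod_{u\subset w,\,|u|=6}F(u)$ and $g_i\in F(v_i)$, where $g_i$ stands for the family of its restrictions.

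For $y\in F(u)$ and $l>\max u$, let $\langle y\rangle$ be the symbol on $u\cup\{l\}$ whose only nonzero entry is $y$. The relations with all $g_i=0$ show that $\langle y\rangle$ does not depend on $l$. Applied to $w=v\cup\{l\}$, they also show that $[x]_v=\sum_i(-1)^i\langle x_{u_i}\rangle$, where $u_i$ is $v$ without its $i$th element. Varying one $g_i$ gives $[x+g]_v=[x]_v$ for $g\in F(v)$. Taking $x=0$, we get $\sum_i(-1)^i\langle g|u_i\rangle=0$. Taking $x$ with a single nonzero entry, and using that $F(v)\to F(u)$ is onto, we then find that $\langle\cdot\rangle$ is additive on each $F(u)$.

So $H_6(C(p))$ is a quotient of the cokernel of the boundary map
\[
\bigoplus_{|v|=7}F(v)\longrightarrow\bigoplus_{|u|=6}F(u).
\]
This cokernel is zero, because $h^3(F;\emptyset,J)=0$ for every $J$ of size $9$.
\end{example}

\begin{question}
What is the least $N(n)$ such that the vanishing of $H_k(p)$ for $1\le k\le N(n)$ implies $(\le n+2)$-amalgamation for every strong type in a stable theory? We have shown that $N(n)\le2n-2$ for $n\ge2$, and that $N(6)>6$.
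\end{question}

\end{document}
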